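\documentclass{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\Delta}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\brq}{{\dot B^{s_{p,r}}_{r,q}}}
\newcommand{\bab}{{\dot B^{s_{p,a}}_{a,b}}}

\title{A short proof of the profile decomposition\\
for critical Lebesgue and Besov space embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~S.~Koch's profile decomposition for bounded sequences in $L^p(\R^d)$,
$2\le p<\infty$, is given a short proof which includes both of its stability
estimates and uses no wavelets. In the Littlewood--Paley norm, weak convergence
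alone implies a one-sided Brezis--Lieb inequality, and with this inequality the
classical Hilbert space argument goes through. The method also applies to
$1<p<2$ and to sequences bounded in Besov spaces.
\end{abstract}

\bigskip

This article concerns the way in which a bounded sequence in $L^p=L^p(\R^d)$ can
fail to be compact in larger Besov spaces with the same scaling. G.~S.~Koch
\cite{koch} proved that there is only one mechanism. Up to a small error, a
subsequence is a sum of fixed functions, the ``profiles'', which are carried
apart by translations and dilations. Our purpose is to prove his theorem by an
argument of about the length that is customary in a Hilbert space.

\medskip

Decompositions of general bounded sequences in Sobolev spaces go back to
S.~Solimini \cite{solimini} and P.~G\'erard \cite{gerard}. S.~Jaffard
\cite{jaffard} brought wavelet bases into the subject, and \cite{koch} follows
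his method, which H.~Bahouri, A.~Cohen and Koch \cite{bck} later streamlined and
extended to many other embeddings. In these wavelet proofs one orders the
coefficients by size, sorts them into clusters, sums each cluster to obtain a
profile, and estimates a remainder made of four kinds of terms. The bound on the
norms of the profiles then takes a separate argument. The $L^p$ theorem is the
starting point for the work of I.~Gallagher, Koch and F.~Planchon \cite{gkp} on
the $L^\infty_tL^3_x$ regularity criterion for the Navier--Stokes equations.

\medskip

There is also a functional-analytic route, developed in Hilbert spaces by
I.~Schindler and K.~Tintarev \cite{schtin}. Solimini and Tintarev \cite{soltin}
extended it to uniformly convex and uniformly smooth spaces through the theory of
$\D$-convergence. They obtain a stronger form of remainder, but an energy
estimate in terms of the modulus of convexity in place of (\ref{orth3}) below.
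Their profiles are weak limits when the norm satisfies Opial's condition
\cite{opial}. Their main examples are the Littlewood--Paley norms of Besov and
Triebel--Lizorkin spaces, for which that condition is, as far as we know, due to
M.~Cwikel. M.~Okumura \cite{okumura} extracts weak limits in general reflexive
spaces and controls the remainder provided that the profiles tend to zero, a
hypothesis which he checks separately in Sobolev spaces.

\medskip

We take two things from this literature. One is the scheme of locating a point
of concentration, subtracting a weak limit and repeating (see
\cite{solimini,gerard,schtin}, and \cite{kv} for its use together with a refined
Sobolev inequality). The other is the choice of norm, as in \cite{soltin}. What we
add is the observation that this norm satisfies one half of the Brezis--Lieb
identity \cite{bl}, with constant one, along every weakly convergent sequence.
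This takes a few lines to prove, and it yields all three estimates of the theorem
at once. The Littlewood--Paley theorem, which \cite{koch} also uses, is the only
result we need beyond elementary real and functional analysis.

\medskip

Let us describe the result. For $j\in\Z$ and $k\in\R^d$ consider the rescaling
$$(\tau_{j,k}f)(x):=2^{jd/p}f(2^jx-k)\ .$$
These operators form a group. They preserve the norm of $L^p$ and, with
$s_{p,r}:=\frac dr-\frac dp$, that of $\brq$. If $f\ne0$ and
$|j_n|+|k_n|\to\infty$, then $\tau_{j_n,k_n}f$ tends weakly to zero with constant
norm, and so has no convergent subsequence in either space. The theorem says that
superpositions of such sequences account for the whole loss of compactness.

\begin{thm}[Koch \cite{koch}]\label{thm:a}
Let $2\le p<q,r\le\infty$. The space $L^p$ has an equivalent norm $\tn{\cdot}$
with the following property. For every bounded sequence $\{u_n\}$ in $L^p$ one can
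find a subsequence (not relabelled), functions $\phi_l\in L^p$ and parameters
$(j_n^l,k_n^l)\in\Z\times\Z^d$, $l\in\N$, such that the decomposition
\begin{equation}\label{profiles}
u_n=\sum_{l=1}^L\tau_{l,n}\phi_l+r_n^L\ ,\qquad
\tau_{l,n}:=\tau_{j_n^l,k_n^l}\ ,\qquad L\in\N\ ,
\end{equation}
satisfies:
\begin{enumerate}
\item (Orthogonality.) Whenever $l\ne l'$,
\begin{equation}\label{orth1}
\Big|\log 2^{j_n^l-j_n^{l'}}\Big|+\Big|2^{j_n^l-j_n^{l'}}k_n^{l'}-k_n^l\Big|
\xrightarrow[n\to\infty]{}+\infty\ .
\end{equation}
\item (Smallness of the remainder.)
\begin{equation}\label{orth2}
\lim_{L\to\infty}\ \varlimsup_{n\to\infty}\|r_n^L\|_\brq=0\ .
\end{equation}
\item (Stability.) For every $n$,
\begin{equation}\label{orth3}
\sum_{l=1}^\infty\tn{\tau_{l,n}\phi_l}^p\le\varliminf_{n'\to\infty}\tn{u_{n'}}^p\ ,
\end{equation}
and for every $L$,
\begin{equation}\label{orth4}
\tn{r_n^L}\le\tn{u_n}+o(1)\qquad\text{as } n\to\infty\ .
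\end{equation}
\end{enumerate}
\end{thm}

The proof gives a little more. Unlike the wavelet norm of \cite{koch}, the norm
$\tn{\cdot}$ is invariant under every $\tau_{j,k}$. Moreover, (\ref{orth3}) and
(\ref{orth4}) both come from the single inequality
\begin{equation}\label{energy}
\sum_{l=1}^L\tn{\phi_l}^p+\tn{r_n^L}^p\le\tn{u_n}^p+o(1)
\qquad\text{as } n\to\infty\ .
\end{equation}

The plan is as follows. At each step we zoom in on a place where the current
remainder nearly attains its norm in $\dot B^{-d/p}_{\infty,\infty}$, and we
remove the weak limit seen there. This lowers $\tn{\cdot}^p$ by at least the $p$-th
power of the norm of the new profile, so the profiles tend to zero. Since each
profile controls the remainder from which it was taken, the remainders become small
too. Two standard facts, on rescalings and on interpolation, are proved in the
Appendix.

\section{Preliminaries}

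Fix a real radial Schwartz function $\psi$ such that $\hat\psi$ is supported in
$\{\frac12\le|\xi|\le2\}$ and $\sum_{j\in\Z}\hat\psi(2^{-j}\xi)=1$ for $\xi\ne0$.
Put $\psi_j:=2^{jd}\psi(2^j\cdot)$ and $\D_jf:=\psi_j*f$. The Besov norms are
$$\|f\|_{\dot B^s_{r,q}}:=\Big\|2^{js}\|\D_jf\|_{L^r}\Big\|_{\ell^q(\Z)}\ ,$$
and we abbreviate $Z:=\dot B^{-d/p}_{\infty,\infty}$. Constants $C$ depend only on
$d$, $\psi$ and the exponents, and $\wto$ denotes weak convergence in $L^p$.

For a function $F$ on $\Z\times\R^d$ let
$\|F\|_E:=\big\|(\sum_j|F(j,\cdot)|^2)^{1/2}\big\|_{L^p}$, and define
\begin{equation}\label{norm}
\tn{f}:=\|Sf\|_E\ ,\qquad\text{where}\qquad Sf(j,x):=\D_jf(x)\ .
\end{equation}
The Littlewood--Paley theorem (see e.g.\ \cite[Theorem 6.1.2]{grafakos}) states that
for $1<p<\infty$,
$$C^{-1}\|f\|_{L^p}\le\tn{f}\le C\|f\|_{L^p}\qquad\text{for all } f\in L^p\ .$$

A change of variables gives $\D_{i+j}\tau_{j,k}=\tau_{j,k}\D_i$. It follows that
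$\tn{\tau_{j,k}f}=\tn{f}$, and also that
$\D_0\tau_{j,k}^{-1}f(y)=2^{-jd/p}\D_jf(2^{-j}(y+k))$. As the integer translates
of the unit cube cover $\R^d$, we obtain
\begin{equation}\label{sup}
\|f\|_Z=\sup_{(j,k)\in\Z\times\Z^d}\big[\tau_{j,k}^{-1}f\big]\ ,
\quad\text{where}\quad [f]:=\sup_{[0,1]^d}|\D_0f|\le C\tn{f}\ .
\end{equation}
The last bound is H\"older's inequality, $|\D_0f|\le\|\psi\|_{L^{p'}}\|f\|_{L^p}$.
Next,
\begin{equation}\label{loc}
f_n\wto f\quad\Longrightarrow\quad
\D_jf_n\to\D_jf\ \text{ locally uniformly, for each } j\ .
\end{equation}
Indeed, the convergence holds at each point $x$ because
$\psi_j(x-\cdot)\in L^{p'}$, and the functions $\D_jf_n$ are equicontinuous because
$|\nabla\D_jf_n|\le\|\nabla\psi_j\|_{L^{p'}}\sup_n\|f_n\|_{L^p}$.

\medskip

The proof of the theorem rests on the following lemma.

\begin{lemma}\label{lemma1}
Let $2\le p<\infty$. If $f_n\wto f$, then
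$$\tn{f}^p+\tn{f_n-f}^p\le\tn{f_n}^p+o(1)\qquad\text{as } n\to\infty\ .$$
\end{lemma}

\noindent\textbf{Proof:}\quad
Let $\chi_R$ be the indicator function of $\{(j,x):|j|\le R,\ |x|\le R\}$. Since
$A^{p/2}+B^{p/2}\le(A+B)^{p/2}$ for $A,B\ge0$, every $F$ satisfies
\begin{equation}\label{split}
\|\chi_RF\|_E^p+\|(1-\chi_R)F\|_E^p\le\|F\|_E^p\ .
\end{equation}
By (\ref{loc}), $\|\chi_RS(f_n-f)\|_E\to0$ for each fixed $R$, and hence also for
$R=R_n$ if $R_n\to\infty$ slowly enough. By dominated convergence,
$\|(1-\chi_{R_n})Sf\|_E\to0$. Thus
$e_n:=\chi_{R_n}S(f_n-f)-(1-\chi_{R_n})Sf$ satisfies $\|e_n\|_E\to0$, and
$$\chi_{R_n}Sf_n=Sf+e_n\ ,\qquad(1-\chi_{R_n})Sf_n=S(f_n-f)-e_n\ .$$
Now apply (\ref{split}) with $F=Sf_n$ and $R=R_n$. All the norms are bounded, so
dropping $e_n$ changes their $p$-th powers by $o(1)$. \hfill$\Box$

\medskip

The choice of norm matters here. The lemma implies Opial's condition, which the
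usual $L^p$ norm does not satisfy when $p\ne2$ (see \cite{opial,soltin}).

\section{Main Results}

Let $2\le p<q,r\le\infty$. Since $\|\cdot\|_{\ell^p}\le\|\cdot\|_{\ell^2}$, we have
$\|f\|_{\dot B^0_{p,p}}^p=\int\sum_j|\D_jf|^p\le\tn{f}^p$. Proposition
\ref{prop:a2} with $a=b=p$ therefore gives a $\theta\in(0,1)$ such that
\begin{equation}\label{interp}
\|f\|_\brq\le C\,\tn{f}^\theta\,\|f\|_Z^{1-\theta}\qquad\text{for all } f\in L^p\ .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:a}:}\quad
We use the norm (\ref{norm}), and we begin by passing to a subsequence along which
$\tn{u_n}$ converges to its lower limit $M$.

\subsection{Extraction procedure}

Set $r_n^0:=u_n$. Let $L\ge1$, and suppose that the bounded sequence
$\{r_n^{L-1}\}_n\subset L^p$ has been defined. By (\ref{sup}) we can choose
$(j_n^L,k_n^L)\in\Z\times\Z^d$ so that
$$\|r_n^{L-1}\|_Z\le2\,\big[\tau_{L,n}^{-1}r_n^{L-1}\big]\ .$$
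The functions in brackets are bounded in $L^p$. Hence, along a subsequence,
\begin{equation}\label{weak}
\tau_{L,n}^{-1}r_n^{L-1}\wto\phi_L
\end{equation}
for some $\phi_L\in L^p$, and we put $r_n^L:=r_n^{L-1}-\tau_{L,n}\phi_L$. By
(\ref{loc}) and (\ref{sup}),
\begin{equation}\label{control}
\varlimsup_{n\to\infty}\|r_n^{L-1}\|_Z\le2\,[\phi_L]\le C\tn{\phi_L}\ .
\end{equation}
By Lemma \ref{lemma1} applied to (\ref{weak}), and the invariance of the norm,
\begin{equation}\label{drop}
\tn{\phi_L}^p+\tn{r_n^L}^p\le\tn{r_n^{L-1}}^p+o(1)\ .
\end{equation}

If $\phi_L=0$ we stop, and for $l=L,L+1,\dots$ we (re)define
\begin{equation}\label{pad}
\phi_l:=0\ ,\qquad r_n^l:=r_n^{L-1}\ ,\qquad
j_n^l:=n+\sum_{i<l}|j_n^i|\ ,\qquad k_n^l:=0\ .
\end{equation}
If we never stop, we pass to a diagonal subsequence. For each $L$, the pair
$(j_n^L,k_n^L)$ is then defined for all but finitely many $n$. For the remaining $n$
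we let it be $(0,0)$ and define $r_n^L$ by (\ref{profiles}).

In both cases (\ref{profiles}), (\ref{control}) and (\ref{drop}) hold for every $L$,
and (\ref{weak}) holds whenever $\phi_L\ne0$.

\subsection{Proof of property (\ref{orth1})}

By Proposition \ref{prop:a1}(i), condition (\ref{orth1}) is symmetric in $l$ and
$l'$. Suppose that it fails for some $l<l'$, and choose such a pair with $l'-l$
minimal. Then $\phi_{l'}\ne0$, since otherwise (\ref{pad}) would give
$j_n^{l'}-j_n^l\ge n$. Hence $\phi_l\ne0$ as well. By Proposition \ref{prop:a1}(i)
again, $\tau_{l,n}^{-1}\tau_{l',n}$ equals a fixed rescaling $\sigma$ for infinitely
many $n$. For these $n$,
$$\sigma\big(\tau_{l',n}^{-1}r_n^{l'-1}\big)=\tau_{l,n}^{-1}r_n^{l'-1}
=\big(\tau_{l,n}^{-1}r_n^{l-1}-\phi_l\big)
-\sum_{l<i<l'}\tau_{l,n}^{-1}\tau_{i,n}\phi_i\ .$$
By (\ref{weak}), the left side tends weakly to $\sigma\phi_{l'}$ and the first term
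on the right tends weakly to zero. So does each term of the sum, by the minimality
of $l'-l$ and Proposition \ref{prop:a1}(ii). Thus $\phi_{l'}=0$, a contradiction.

\subsection{Proof of properties (\ref{orth2}) -- (\ref{orth4})}

Adding the inequalities (\ref{drop}) for the indices $1,\dots,L$ gives
(\ref{energy}). Discarding the profiles in (\ref{energy}) and taking $p$-th roots
gives (\ref{orth4}). Discarding the remainder instead, and letting $n\to\infty$ and
then $L\to\infty$, gives $\sum_l\tn{\phi_l}^p\le M^p$. By the invariance of the norm,
this is (\ref{orth3}). In particular $\tn{\phi_l}\to0$, so (\ref{interp}),
(\ref{orth4}) and (\ref{control}) yield
$$\varlimsup_{n\to\infty}\|r_n^L\|_\brq\le CM^\theta\tn{\phi_{L+1}}^{1-\theta}
\xrightarrow[L\to\infty]{}0\ .$$
This is (\ref{orth2}), and Theorem \ref{thm:a} is proved. \hfill$\Box$

\section{Other applications of the method}

The exponent in (\ref{energy}) comes from (\ref{split}) alone, and other mixed norms
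satisfy the same inequality with other exponents. This leads to the following
extension, which is not needed for Theorem \ref{thm:a}.

\begin{thm}\label{thm:b}
Assume one of the following:
\begin{itemize}
\item[(a)] $X=L^p$ with the norm (\ref{norm}), where $1<p<2$, $p<r\le\infty$,
$2<q\le\infty$, and $\kappa:=2$;
\item[(b)] $X=\bab$, where $p\in[-\infty,\infty]\setminus\{0\}$,
$1\le a<r\le\infty$, $1\le b<q\le\infty$, and $\kappa:=\max\{a,b\}$.
\end{itemize}
Then every bounded sequence in $X$ has a subsequence with a decomposition
(\ref{profiles}), $\phi_l\in X$, which satisfies (\ref{orth1}), (\ref{orth2}) and,
for every $L$,
$$\sum_{l=1}^L\|\phi_l\|_X^\kappa+\|r_n^L\|_X^\kappa\le\|u_n\|_X^\kappa+o(1)
\qquad\text{as } n\to\infty\ .$$
\end{thm}

For $b<\infty$, case (b) contains \cite[Theorem 3.1]{koch}, where $q\ge br/a$ is
assumed; see also \cite{bck}. We make no claim about the endpoint $b=q=\infty$.

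In case (b) we regard $X$, as usual, as a subspace of the dual $\SS_0'$ of the space
$\SS_0$ of Schwartz functions with all moments zero. We use two standard facts (see
e.g.\ \cite[Section 5.1]{triebel}). First, $|\langle f,g\rangle|\le\|f\|_X\,\rho(g)$
for some continuous seminorm $\rho$ on $\SS_0$. Second, the set $\mathcal D$ of
Schwartz functions whose Fourier transform has compact support in
$\R^d\setminus\{0\}$ is dense in $\SS_0$ and, since $a,b<\infty$, in $X$.

\medskip

\noindent\textbf{Proof:}\quad
It is enough to check the ingredients of Section 2 with $\|\cdot\|_X$ in place of
$\tn{\cdot}$, and with $\kappa$-th powers of norms in place of $p$-th powers. Recall
the reverse Minkowski inequality $\|U+V\|_t\ge\|U\|_t+\|V\|_t$, valid for $U,V\ge0$
and $0<t\le1$.

(a) Reverse Minkowski in $L^{p/2}$ gives (\ref{split}), and hence Lemma \ref{lemma1},
with exponent $2$. It also gives $\|f\|_{\dot B^0_{p,2}}\le\tn{f}$, so that
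(\ref{interp}) follows from Proposition \ref{prop:a2} with $a=p$, $b=2$. Nothing else
changes.

(b) Let $f_n\wto f$ now mean that $\{f_n\}$ is bounded in $X$ and converges to $f$ in
$\SS_0'$. As $\SS_0$ is separable, every bounded sequence has such a subsequence.
Property (\ref{loc}) holds as before, because $\psi_j(x-\cdot)\in\SS_0$ and, by
translation invariance, $|\nabla\D_jf_n|$ is bounded by a multiple of $\|f_n\|_X$.
Fatou's lemma then shows that $f\in X$. Each rescaling preserves this convergence and
the norm of $X$. Proposition \ref{prop:a2} gives (\ref{interp}), and (\ref{bernstein})
gives the bound in (\ref{sup}).

In Lemma \ref{lemma1} we take
$\|F\|_E:=\big\|2^{js_{p,a}}\|F(j,\cdot)\|_{L^a}\big\|_{\ell^b}$. Dominated
convergence applies since $a,b<\infty$, so only (\ref{split}) needs proof. Let $U_j$,
$V_j$, $W_j$ be the values of $(2^{js_{p,a}}\|G(j,\cdot)\|_{L^a})^\kappa$ for
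$G=\chi_RF$, $(1-\chi_R)F$, $F$ respectively. Then $W_j\ge U_j+V_j$ because
$\kappa\ge a$. Since $\kappa\ge b$, reverse Minkowski gives
$$\|F\|_E^\kappa=\|W\|_{\ell^{b/\kappa}}
\ge\|U\|_{\ell^{b/\kappa}}+\|V\|_{\ell^{b/\kappa}}
=\|\chi_RF\|_E^\kappa+\|(1-\chi_R)F\|_E^\kappa\ .$$

Finally, in the proof of Proposition \ref{prop:a1}(ii) we may take
$f,g\in\mathcal D$ by density. Then $I_n=0$ when $|\log h_n|$ is large, by
Plancherel's theorem. For each of the finitely many other values of $h_n$, the integral
$I_n$ is a Schwartz function of $y_n$. Hence $I_n\to0$ when
$|\log h_n|+|y_n|\to\infty$. \hfill$\Box$

\appendix
\section{Appendix}

We prove here the two well-known facts used above. The first explains the meaning of
(\ref{orth1}).

\begin{prop}\label{prop:a1}
Let $1<p<\infty$ and $(j_n,k_n),(j_n',k_n')\in\Z\times\Z^d$. Put
$$\sigma_n:=\tau_{j_n,k_n}^{-1}\tau_{j_n',k_n'}\ ,\qquad
h_n:=2^{j_n-j_n'}\ ,\qquad y_n:=h_nk_n'-k_n\ ,$$
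and call the two sequences orthogonal if $|\log h_n|+|y_n|\to\infty$.
\begin{itemize}
\item[(i)] They fail to be orthogonal if and only if $\sigma_n$ is constant along a
subsequence. In particular, orthogonality is a symmetric relation.
\item[(ii)] If they are orthogonal, then $\sigma_nf\wto0$ for every $f\in L^p$.
\end{itemize}
\end{prop}

\noindent\textbf{Proof:}\quad
A direct computation gives $\sigma_nf=h_n^{-d/p}f\big((\cdot-y_n)/h_n\big)$, so
$\sigma_n$ and $(h_n,y_n)$ determine each other. Since $h_n\in2^\Z$ and
$y_n\in\min\{1,h_n\}\,\Z^d$, a bound on $|\log h_n|+|y_n|$ leaves only finitely many
possible pairs $(h_n,y_n)$. This proves the equivalence in (i). Symmetry follows
because exchanging the two sequences replaces $\sigma_n$ by $\sigma_n^{-1}$.

For (ii) we must show that $I_n:=\int g\,\sigma_nf\to0$ for $g\in L^{p'}$. The
$\sigma_n$ are isometries, so by density we may assume that $f$ and $g$ are bounded and
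supported in $\{|x|\le R\}$. Then
$$|I_n|\le C_{f,g}\min\{h_n^{-d/p},h_n^{d/p'}\}\ ,\qquad\text{and}\qquad
I_n=0\ \text{ if }\ |y_n|>R(1+h_n)\ .$$
Given $\varepsilon>0$, the inequality $|I_n|\ge\varepsilon$ therefore bounds first
$|\log h_n|$ and then $|y_n|$. By orthogonality it holds for only finitely many $n$.
\hfill$\Box$

\medskip

The second is the usual interpolation inequality; compare
\cite[Proposition A.3]{koch}.

\begin{prop}\label{prop:a2}
Let $p\ne0$, $1\le a<r\le\infty$, $1\le b<q\le\infty$ and
$\max\{\frac ar,\frac bq\}<\theta<1$. Then for all $f\in\bab$,
$$\|f\|_\brq\le C\,\|f\|_\bab^\theta\,\|f\|_Z^{1-\theta}\ .$$
\end{prop}

\noindent\textbf{Proof:}\quad
Put $A_j:=2^{js_{p,a}}\|\D_jf\|_{L^a}$ and $B_j:=2^{-jd/p}\|\D_jf\|_{L^\infty}$.
H\"older's inequality, applied to $\D_jf=(\psi_{j-1}+\psi_j+\psi_{j+1})*\D_jf$, gives
Bernstein's inequality
\begin{equation}\label{bernstein}
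B_j\le CA_j\ .
\end{equation}
Using $\|g\|_{L^r}\le\|g\|_{L^a}^{a/r}\|g\|_{L^\infty}^{1-a/r}$, and then
(\ref{bernstein}) with $\theta>a/r$, we get
$$2^{js_{p,r}}\|\D_jf\|_{L^r}\le A_j^{a/r}B_j^{1-a/r}
\le CA_j^\theta B_j^{1-\theta}\le CA_j^\theta\,\|f\|_Z^{1-\theta}\ .$$
Now take $\ell^q$ norms. Since $\theta q>b$, we have
$\|A_j^\theta\|_{\ell^q}=\|A_j\|_{\ell^{\theta q}}^\theta\le\|A_j\|_{\ell^b}^\theta$,
and the proposition follows. \hfill$\Box$

\end{document}
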